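# On the existence of powerful knockoffs for non-Gaussian covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far a model-X knockoff can be from the covariates it imitates. For Gaussian covariates the answer is given by a semidefinite program, which is only a bound for other laws. We find the true optimum, as the dimension grows, when the covariates are a generic rotation of an arbitrary stationary ergodic sequence with finite variance. The largest average separation converges to $2v$, where $v$ is the variance of the largest Gaussian white noise that can be deconvolved from the sequence. With identity covariance, the smallest mean absolute correlation converges to $(1-2v)_+$, although the semidefinite bound is zero. For general well-conditioned mixing, non-degenerate knockoffs exist if and only if $v>0$. In particular, with logistic, Laplace or uniform sources, every exact knockoff filter has vanishing power in regressions where another procedure controls the false discovery rate and finds almost all signals.

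## 1. Introduction

In variable selection, one wants to learn which coordinates of a covariate vector $x\in\mathbb R^p$ carry information about a response $y$. The model-X knockoff filter [7], which builds on [2], does this with false discovery rate (FDR) control and without a model for $y$ given $x$. It needs a *knockoff*, that is, a vector $\tilde x$ generated without looking at $y$ such that

$$
(x,\tilde x)_{\mathrm{swap}(S)}\overset{d}{=}(x,\tilde x)\qquad\text{for every }S\subset\{1,\dots,p\}. \tag{1}
$$

Here $\mathrm{swap}(S)$ exchanges $x_j$ and $\tilde x_j$ for $j\in S$. The choice $\tilde x=x$ satisfies (1) and is useless. Power depends on the *separations*

$$
s_j=\tfrac12\,\mathbb E(x_j-\tilde x_j)^2=\operatorname{Var}(x_j)-\operatorname{Cov}(x_j,\tilde x_j),\qquad \bar s=\frac1p\sum_{j=1}^p s_j .
$$

The basic design problem is to determine how large these can be for a given law of $x$.

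If $\Sigma$ is the covariance matrix of $x$, then (1) forces

$$
0\preceq\operatorname{diag}(s)\preceq 2\Sigma. \tag{2}
$$

For Gaussian $x$, every $s$ satisfying (2) is attained [7]. Beyond this case there are exact constructions for hidden Markov models [17], Bayesian networks [11] and conditionally independent variables [6], as well as learned approximate constructions [16]. Bates, Candès, Janson and Wang [4] give a general sampler and compare it with the lower bound on the mean absolute correlation (MAC) that follows from (2). These constructions leave open how close (2) is to the truth. The explanations of low power in [12, 14, 19] also rest on the covariance or on reconstructing a variable from the other variables and knockoffs. They give no obstruction to choosing good knockoffs when $\Sigma=I$.

There are two difficulties. First, an upper bound has to cover every coupling that satisfies the $2^p$ identities in (1), including couplings tailored to the law of $x$. Second, when $x$ is a generic mixture of independent sources, every fixed-size set of its coordinates is nearly Gaussian. An obstruction can therefore appear only when many coordinates are examined together.

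We solve the problem for covariates $x=Az$, where $z$ is a segment of a stationary ergodic sequence and $A$ is a generic rotation. This includes independent component models. We show that swapping a random half of the coordinates with their knockoffs leaves a layer of Gaussian white noise in the sources, with variance determined by $\|x-\tilde x\|^2$. If the swap preserves the law of $x$, the sources must have contained that noise already. This gives $\sup\bar s\to2v$, and the limit is attained by reflecting the noise. To our knowledge, the optimal separation has not previously been identified for a nonparametric family of laws in which (2) is not sharp.

Section 2 establishes the Gaussian approximation of a random swap. Section 3 determines the optimal knockoffs and bounds the power of every knockoff filter. Section 4 gives examples, and Section 5 concludes. All proofs are in the appendix.

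### Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $d_{TV}$ for total variation distance. The standard normal distribution function is $\Phi$. Sources are indexed by $a$ and covariates by $j$. Limits are taken as $p\to\infty$. Constants $c,C$ do not depend on $p$ and may change between lines.

## 2. Gaussian Approximation of a Random Swap

Let $x=Az$, where $z=(z_1,\dots,z_p)^T$ and $A=A_p$ is a deterministic invertible matrix. Put $B=A^{-1}$ and $\omega_j=\sum_aB_{aj}^2$. If $A$ is orthogonal, then $\omega_j=1$. The knockoff generator may use full knowledge of $A$ and of the law of $z$.

**Assumption 1.** The sequence $(z_a)_{a\ge1}$ is stationary and ergodic, with mean zero and variance one. Its law does not depend on $p$.

**Assumption 2.** There is a constant $C_0$ with $\|A\|\le C_0$ and $\|B\|\le C_0$.

**Definition 1 (Noise floor).** A number $w\ge0$ is *$r$-admissible* if

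$$
(z_1,\dots,z_r)\overset d=\zeta+\sqrt w\,g
$$

for some $\zeta$ independent of $g\sim N(0,I_r)$. Let $v_r$ be the supremum of the $r$-admissible numbers. The *noise floor* is $v=\inf_rv_r\in[0,1]$.

For independent sources, $v=v_1$. This is the variance of the largest Gaussian convolution factor of $z_1$, a classical quantity [13] that also appears in the identifiability theory of independent component analysis [10].

Some condition on $A$ is needed. If $A=I$ and the sources are independent, an independent copy of $x$ is a knockoff whatever the value of $v$.

**Definition 2 (Diffuse mixing).** The mixing is *diffuse* if the following hold.

- **(D1)** $\mu_p:=\max_{a,j}|B_{aj}|\to0$.
- **(D2)** With $K_d=B\operatorname{diag}(d)B^T$, for each fixed integer $h\ge0$,
$$
\eta_{p,h}:=\sup_{d\in[0,1]^p}\frac1p\sum_{a=1}^{p-h}\Big|(K_d)_{a,a+h}-\mathbb 1(h=0)\frac{\operatorname{tr}K_d}{p}\Big|\longrightarrow0 .
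$$
For independent sources, only $h=0$ is required.
- **(D3)** $\displaystyle\lim_{L\to\infty}\limsup_{p\to\infty}\frac1p\sum_j\mathbb E(|x_j|-L)_+^2=0$.

Conditions (D1) and (D2) say that perturbations of the covariates spread evenly over the sources. Condition (D3) is uniform integrability. All three hold generically.

**Lemma 1.** *Suppose Assumption 1 holds.*

*(a) Let $A=QO$, where $Q$ is deterministic with $\|Q\|,\|Q^{-1}\|\le C_0$ and $O$ is a Haar orthogonal matrix. For almost every realization of the sequence of matrices $O$, the mixing is diffuse.*

*(b) If the sources are independent and $\sqrt p\,A$ is a Hadamard matrix, the mixing is diffuse.*

With uncorrelated sources and $Q=\Sigma^{1/2}$, part (a) allows every covariance $\Sigma$ with eigenvalues bounded away from zero and infinity.

Now let $\tilde x$ be any random vector defined jointly with $x$. It need not be a knockoff. Put

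$$
m=\frac{x+\tilde x}2,\qquad \delta=\frac{x-\tilde x}2,\qquad \Delta=\frac1p\sum_j\omega_j\delta_j^2 .
$$

Let $\epsilon_1,\dots,\epsilon_p$ be fair signs, independent of each other and of $(x,\tilde x)$. The *random swap* $x^*$ has coordinates $x_j^*=m_j+\epsilon_j\delta_j$.

For a fixed block length $r$, set $N=p-r+1$. For $u\in\mathbb R^p$ and $t\in\mathbb R^r$, define

$$
\psi_u(t)=\frac1N\sum_{a=1}^N\exp\Big(\mathrm i\sum_{l=1}^rt_l\,(Bu)_{a+l-1}\Big).
$$

This is the empirical characteristic function of the length-$r$ blocks of the sources recovered from $u$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold, together with (D1), (D2) for $h<r$, and (D3) for both $x$ and $\tilde x$. Then, for every $t\in\mathbb R^r$,*

$$
\psi_{x^*}(t)-\psi_m(t)\,e^{-\Delta\|t\|^2/2}\longrightarrow0\quad\text{in probability.} \tag{3}
$$

The proof uses the second-moment argument for empirical characteristic functions of Diaconis and Freedman [8]. No restriction is placed on the dependence between $m$ and $\delta$.

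The next theorem compares the Gaussian factor in (3) with the noise floor.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, the mixing is diffuse, and $\tilde x$ satisfies (D3). Let $\tau_p$ be the total variation distance between the laws of $x^*$ and $x$. Then, for every $\varepsilon>0$,*

$$
\mathbb P(\Delta\ge v+\varepsilon)\le\tau_p+o(1). \tag{4}
$$

**Remark 1.** An exact knockoff has the same marginals as $x$ and has $\tau_p=0$. Theorem 2 also restricts approximate generators. For example, take uncorrelated sources and orthogonal $A$. The usual second-order knockoff is then an independent $N(0,I_p)$ vector, for which $\Delta\to1/2$ in probability. If $v<1/2$, it follows that $\tau_p\to1$.

Such a generator may still control the FDR for particular statistics, as in [9]. Its validity cannot come from approximate exchangeability in total variation. See [3] for FDR guarantees under model misspecification.

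## 3. Optimal Knockoffs and Their Power

We first record two properties of the noise floor. Let $\varphi_r$ be the characteristic function of $(z_1,\dots,z_r)$.

**Lemma 2.** *(a) The $r$-admissible numbers form the interval $[0,v_r]$.*

*(b) Let $w_0>v_r$ and $M\ge w_0$. There are a finite set $T\subset\mathbb R^r$ and a number $\gamma>0$ such that*

$$
\max_{t\in T}\big|\hat G(t)e^{-w\|t\|^2/2}-\varphi_r(t)\big|>\gamma
$$

*for all $w\in[w_0,M]$ and all laws $G$ on $\mathbb R^r$ with $\int\|u\|^2dG(u)\le M$. Here $\hat G$ is the characteristic function of $G$.*

Let $\lambda$ be the smallest eigenvalue of $AA^T$. By Lemma 2(a), $x\overset d=A\zeta+\sqrt v\,Ag$. The covariance of the Gaussian term dominates $v\lambda I_p$, so the following algorithm is well defined.

> **Algorithm 1 (Noise reflection).**
> 1. Choose $w\in[0,v\lambda]$ and a representation $x\overset d=\xi+\sqrt w\,g$, with $g\sim N(0,I_p)$ independent of $\xi$.
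> 2. Given the observed $x$, draw $\xi$ from its conditional law.
> 3. Return $\tilde x=2\xi-x$.

Given $\xi$, swapping $x_j$ and $\tilde x_j$ changes the sign of $g_j$. Hence (1) holds exactly, and $s_j=2w$ for all $j$. The algorithm is an antithetic form of the latent-variable constructions in [6, 11]. Our main result is that, for orthogonal mixing, no construction does better asymptotically.

**Theorem 3.** *Suppose Assumptions 1 and 2 hold and the mixing is diffuse. Take suprema and infima over all knockoffs of $x$.*

*(a) We have*

$$
\limsup_{p\to\infty}\ \sup\ \frac1p\sum_j\omega_js_j\le2v .
$$

*Consequently, $\sup\bar s\to0$ if $v=0$, while $\sup\bar s\ge2v/C_0^2$ for every $p$.*

*(b) If $A$ is orthogonal, then $\sup\bar s\to2v$.*

*(c) If $A$ is orthogonal and the sources are uncorrelated, then $\Sigma=I$ and*

$$
\inf\ \frac1p\sum_j\big|\operatorname{Corr}(x_j,\tilde x_j)\big|\longrightarrow(1-2v)_+ .
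$$

*Algorithm 1 attains the limits in (b) and (c) for every $p$.*

In (c), the constraint (2) permits a MAC of zero. Thus the semidefinite bound is asymptotically attainable exactly when $v\ge1/2$.

We next turn to power. Let the rows of the $n\times2p$ matrix $(X,\tilde X)$ be independent copies of a knockoff pair. Suppose that

$$
Y=X\beta+e,\qquad e\sim N(0,I_n). \tag{5}
$$

The support of $\beta$ is a uniformly random set of size $k$, and its nonzero entries have magnitude $b/\sqrt n$. The objects $(X,\tilde X)$, $\beta$ and $e$ are independent.

A knockoff filter uses statistics $W_j(X,\tilde X,Y)$ such that swapping the $j$th pair of columns changes the sign of $W_j$ and leaves the other statistics unchanged. At level $q\in(0,1)$, it selects either nothing or a set $\{j:W_j\ge t\}$, where the data-dependent threshold $t>0$ satisfies

$$
\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\}.
$$

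This covers both the knockoff and knockoff+ thresholds. *Power* is the expected fraction of the support that is selected.

**Theorem 4.** *Let $\kappa=(1-q)/(1+q)$. In model (5), the number $R$ of selections of any knockoff filter satisfies*

$$
\mathbb ER\le\frac{2kb}{\kappa}\sqrt{\frac{\bar s}{\pi}}+\frac2{\kappa^2}. \tag{6}
$$

*Under the conditions of Theorem 3, suppose that $v=0$, $b$ is fixed and $k\to\infty$. Then the power tends to zero, uniformly over the sample size, the knockoff construction and the statistics.*

Inequality (6) follows the view of the filter as a sequence of sign guesses, used in [12, 18]. The loss of power is specific to knockoffs, as the next result shows.

**Proposition 1.** *In model (5), let $A$ be orthogonal and let the sources be independent with finite fourth moment. Suppose that $n/p\to\theta>1$ and $k/p\to\rho>0$. There is a procedure with FDR at most $q$ whose limiting lower power tends to one as $b\to\infty$.*

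## 4. Examples

### 4.1. Independent sources

If $w>0$ is $1$-admissible, then $z_1$ has an everywhere positive density and $|\varphi_1(t)|\le e^{-wt^2/2}$. These two observations give the following values. All laws are standardized, and the mixing is orthogonal and diffuse.

| Source law | $v$ | Limiting optimal MAC | Bound from (2) |
|---|---|---|---|
| Gaussian | $1$ | $0$ | $0$ |
| $\frac12N(u,1-u^2)+\frac12N(-u,1-u^2)$, $0\le u<1$ | $1-u^2$ | $(2u^2-1)_+$ | $0$ |
| Logistic, Laplace, Student $t$ | $0$ | $1$ | $0$ |
| Bounded or discrete | $0$ | $1$ | $0$ |
| $(1-\varepsilon)\,\text{Gaussian}+\varepsilon\,\text{Laplace}$, $\varepsilon>0$ | $0$ | $1$ | $0$ |

**Remark 2.** Collinearity does not explain the failure. For logistic sources, $x$ has a smooth log-concave density $f$ and Fisher information matrix $(\pi^2/9)I$. Integration by parts gives

$$
\mathbb E\big[\{x_j-\mathbb E(x_j\mid x_{-j})\}\,\partial_j\log f(x)\big]=-1 .
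$$

By Cauchy–Schwarz, $\mathbb E\operatorname{Var}(x_j\mid x_{-j})\ge9/\pi^2>0.9$. Thus any single covariate can be resampled with a large displacement, as in the conditional randomization test [7]. The obstruction comes from requiring all the swaps in (1) at once.

### 4.2. Dependent Gaussian sources

For a stationary ergodic Gaussian sequence, $v_r$ is the smallest eigenvalue of its $r\times r$ covariance matrix. Under a generic rotation, Theorem 3(b) therefore says that the equicorrelated choice $s_j=2\lambda_{\min}(\Sigma)$ asymptotically maximizes $\bar s$. For non-Gaussian sources, the noise floor takes the place of this eigenvalue.

## 5. Conclusion

For generically rotated stationary sources, the optimal knockoff separation is twice the noise floor. For general well-conditioned diffuse mixing, a positive noise floor is necessary and sufficient for non-degenerate knockoffs. Second moments and conditional variances can therefore both be poor guides to what a knockoff sampler can achieve.

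We have not determined the exact constant for non-orthogonal mixing with $v>0$. The results also give no rate of convergence, and the last row of the table suggests that the rate depends strongly on the source law.

## Appendix: Proofs

### A.1. Proof of Theorem 1

Constants in this proof may depend on $t$, $r$ and $C_0$. By (D3), $\mathbb E\|m\|^2/p$ and $\mathbb E\|\delta\|^2/p$ are bounded for large $p$.

*Step 1: truncation.* Choose $L=L_p\to\infty$ so slowly that

$$
L^2\Big(\mu_p+p^{-1/2}+\max_{h<r}\eta_{p,h}\Big)\to0. \tag{7}
$$

Let $\delta'_j$ be $\delta_j$ clipped to $[-L,L]$. Then

$$
|\delta_j-\delta_j'|\le\tfrac12\{(|x_j|-L)_++(|\tilde x_j|-L)_+\}, \tag{8}
$$

so (D3) gives $\mathbb E\|\delta-\delta'\|^2/p\to0$.

Define $x'_j=m_j+\epsilon_j\delta'_j$ and $\Delta'=p^{-1}\sum_j\omega_j\delta_j'^2$. We have

$$
|\psi_{x^*}(t)-\psi_{x'}(t)|\le C\frac{\|\delta-\delta'\|}{\sqrt p},\qquad
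|\Delta-\Delta'|\le C\frac{\|\delta-\delta'\|\,\|\delta\|}{p}.
$$

Both bounds tend to zero in $L^1$. It therefore suffices to prove (3) with $x'$ and $\Delta'$.

*Step 2: the conditional mean.* Condition on $(x,\tilde x)$ and put

$$
\vartheta_a=\sum_lt_l(Bm)_{a+l-1},\qquad u_{aj}=\delta_j'\sum_lt_lB_{a+l-1,j}.
$$

Then

$$
\psi_{x'}(t)=\frac1N\sum_ae^{\mathrm i\vartheta_a}e^{\mathrm i\langle u_a,\epsilon\rangle},\qquad
\max_j|u_{aj}|\le CL\mu_p,\qquad \|u_a\|\le CL .
$$

For real $y$, both $\cos y$ and $e^{-y^2/2}$ lie between $1-y^2/2$ and $1-y^2/2+y^4/8$. Telescoping the product of the cosines shows that, for $u=u_a$ or $u=u_a-u_{a'}$,

$$
\Big|\mathbb E_\epsilon e^{\mathrm i\langle u,\epsilon\rangle}-e^{-\|u\|^2/2}\Big|\le\frac18\sum_ju_j^4\le CL^4\mu_p^2. \tag{9}
$$

Let $K=B\operatorname{diag}(\delta_j'^2)B^T$. Then $\operatorname{tr}K/p=\Delta'$ and

$$
\langle u_a,u_{a'}\rangle=\sum_{l,l'}t_lt_{l'}K_{a+l-1,\,a'+l'-1}. \tag{10}
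$$

Apply (D2) with $d_j=\delta_j'^2/L^2$. The supremum in (D2) allows this random choice, and it yields

$$
\frac1N\sum_a\Big|\|u_a\|^2-\Delta'\|t\|^2\Big|\le CL^2\max_{h<r}\eta_{p,h}.
$$

The function $y\mapsto e^{-y}$ is $1$-Lipschitz on $[0,\infty)$. Together with (7) and (9), this gives

$$
\mathbb E_\epsilon\psi_{x'}(t)=\psi_m(t)e^{-\Delta'\|t\|^2/2}+o(1),
$$

uniformly in $(x,\tilde x)$.

*Step 3: the conditional variance.* By (9), the covariance of $e^{\mathrm i\langle u_a,\epsilon\rangle}$ and $e^{\mathrm i\langle u_{a'},\epsilon\rangle}$ has modulus at most

$$
\Big|e^{-\|u_a-u_{a'}\|^2/2}-e^{-(\|u_a\|^2+\|u_{a'}\|^2)/2}\Big|+CL^4\mu_p^2
\le|\langle u_a,u_{a'}\rangle|+CL^4\mu_p^2 .
$$

By (10) and Cauchy–Schwarz,

$$
\frac1{N^2}\sum_{a,a'}|\langle u_a,u_{a'}\rangle|\le\frac C{p^2}\sum_{a,a'}|K_{aa'}|\le\frac{C\|K\|_F}{p}\le\frac{CL^2}{\sqrt p}.
$$

So the conditional variance of $\psi_{x'}(t)$ tends to zero uniformly. Chebyshev's inequality completes the proof. ∎

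### A.2. Proof of Lemma 2

(a) Splitting the Gaussian term shows that any nonnegative number below an admissible number is admissible. Let $w_\ell\uparrow v_r$ be admissible, with corresponding vectors $\zeta_\ell$. Since $\mathbb E\|\zeta_\ell\|^2\le r$, a subsequence converges in law. Passing to the limit shows that $v_r$ is admissible.

(b) Suppose the claim fails, and let finite sets $T_\ell$ increase to $\mathbb Q^r$. Then there are $w_\ell\in[w_0,M]$ and laws $G_\ell$ with second moment at most $M$ such that

$$
\max_{t\in T_\ell}\big|\hat G_\ell(t)e^{-w_\ell\|t\|^2/2}-\varphi_r(t)\big|\le1/\ell .
$$

Along a subsequence, $w_\ell\to w\ge w_0$ and $G_\ell$ converges weakly to a law $G$. Hence $\hat G(t)e^{-w\|t\|^2/2}=\varphi_r(t)$ on $\mathbb Q^r$, and by continuity on $\mathbb R^r$. This makes $w>v_r$ admissible, a contradiction. ∎

### A.3. Proof of Theorem 2

Choose $r$ with $v_r<w_0:=v+\varepsilon$. For independent sources, take $r=1$. Fix $M\ge w_0$, take $T$ and $\gamma$ from Lemma 2(b), and define

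$$
\mathcal A=\Big\{u\in\mathbb R^p:\max_{t\in T}|\psi_u(t)-\varphi_r(t)|\le\gamma/2\Big\}.
$$

Since $Bx=z$, the ergodic theorem gives $\mathbb P(x\in\mathcal A)\to1$. Therefore

$$
\mathbb P(x^*\notin\mathcal A)\le\tau_p+o(1).
$$

The function $\psi_m$ is the characteristic function of a random law whose second moment is at most $r\|Bm\|^2/N$. Consider the event

$$
\mathcal E=\{w_0\le\Delta\le M,\ \ r\|Bm\|^2/N\le M\}.
$$

On $\mathcal E$, Lemma 2(b) gives

$$
\max_{t\in T}\big|\psi_m(t)e^{-\Delta\|t\|^2/2}-\varphi_r(t)\big|>\gamma .
$$

As $T$ is finite, Theorem 1 implies $\mathbb P(\mathcal E\cap\{x^*\in\mathcal A\})\to0$. Thus $\mathbb P(\mathcal E)\le\tau_p+o(1)$. By Markov's inequality,

$$
\mathbb P(\Delta\ge w_0)\le\tau_p+C/M+o(1),
$$

where $C$ does not depend on $M$. Let $p\to\infty$ and then $M\to\infty$. ∎

### A.4. Proof of Theorem 3

Take any sequence of knockoffs. They satisfy (D3), have $\tau_p=0$, and obey $p^{-1}\sum_j\omega_js_j=2\mathbb E\Delta$.

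Clip $\delta$ at a fixed level $L$ to obtain $\delta'$. Then

$$
\Delta\le2C_0^2L^2+2C_0^2\|\delta-\delta'\|^2/p .
$$

Using (8), we get

$$
\mathbb E\Delta\le v+\varepsilon+2C_0^2L^2\,\mathbb P(\Delta\ge v+\varepsilon)+\frac{2C_0^2}p\sum_j\mathbb E(|x_j|-L)_+^2 .
$$

Let $p\to\infty$ and apply Theorem 2. Then let $L\to\infty$ and $\varepsilon\downarrow0$. This gives $\limsup\mathbb E\Delta\le v$. Choosing, for each $p$, a knockoff within $1/p$ of the supremum proves the inequality in (a).

The remaining claims in (a) follow from $\omega_j\ge C_0^{-2}$, $\lambda\ge C_0^{-2}$ and Algorithm 1. For orthogonal $A$ we have $\omega_j=\lambda=1$, which proves (b).

In (c), $\operatorname{Corr}(x_j,\tilde x_j)=1-s_j$, so the MAC is at least $(1-\bar s)_+$. By (b), its limit inferior is at least $(1-2v)_+$. Algorithm 1 with $w=\min(v,1/2)$ attains this value. ∎

### A.5. Proof of Theorem 4

Draw independent fair signs $\epsilon_j$, and swap the $j$th columns of $X$ and $\tilde X$ whenever $\epsilon_j=-1$. Call the result $(U,\tilde U)$. By (1), it is independent of $\epsilon$. With $D=(U-\tilde U)/2$, the columns and statistics satisfy

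$$
X_j=\tfrac12(U_j+\tilde U_j)+\epsilon_jD_j,\qquad W_j(X,\tilde X,Y)=\epsilon_jW_j(U,\tilde U,Y).
$$

Let $\mathcal G=\sigma(U,\tilde U,Y,\beta)$ and $c_j=\mathbb E(\epsilon_j\mid\mathcal G,\epsilon_{-j})$. Given $(U,\tilde U,\beta,\epsilon_{-j})$, the sign $\epsilon_j$ is fair and shifts the mean of $Y$ by $\pm\beta_jD_j$. Consequently,

$$
\mathbb E|c_j|=\mathbb E\,d_{TV}\big(N(\beta_jD_j,I_n),N(-\beta_jD_j,I_n)\big)
\le\sqrt{2/\pi}\;\mathbb E|\beta_j|\;\mathbb E\|D_j\| .
$$

Here $\mathbb E|\beta_j|=kb/(p\sqrt n)$ and $\mathbb E\|D_j\|^2=ns_j/2$. Jensen's inequality gives

$$
\sum_j\mathbb E|c_j|\le kb\sqrt{\bar s/\pi}. \tag{11}
$$

List the indices as $j(1),\dots,j(p)$ in decreasing order of $|W_j|$, breaking ties by index. This order is $\mathcal G$-measurable. Put

$$
\chi_l=\operatorname{sign}W_{j(l)},\qquad
\mathcal F_l=\mathcal G\vee\sigma(\epsilon_{j(1)},\dots,\epsilon_{j(l)}),\qquad
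d_l=\mathbb E(\chi_l\mid\mathcal F_{l-1}).
$$

On the event $\{j(l)=j\}$, the information in $\mathcal F_{l-1}$ is contained in $\mathcal G\vee\sigma(\epsilon_{-j})$. On that event, the tower property gives $|d_l|\le\mathbb E(|c_j|\mid\mathcal F_{l-1})$. Summing over $l$ and $j$,

$$
\mathbb E\sum_l|d_l|\le\sum_j\mathbb E|c_j|. \tag{12}
$$

Let $M_l=\sum_{i\le l}(\chi_i-d_i)$. Since $\chi_l\in[-1,1]$, Hoeffding's lemma shows that $\exp(\kappa M_l-\kappa^2l/2)$ is a supermartingale. By Ville's inequality,

$$
H=\max_{0\le l\le p}(M_l-\kappa l/2)
$$

satisfies $\mathbb P(H\ge u)\le e^{-\kappa u}$. Hence $\mathbb EH\le1/\kappa$.

Suppose $R>0$. Let $V$ be the number of statistics at or below the negative threshold, and put $J=R+V$. Since $V\le qR$,

$$
\kappa J\le R-V=\sum_{l\le J}\chi_l\le\frac{\kappa J}2+H+\sum_l|d_l| .
$$

Thus $R\le(2/\kappa)\big(H+\sum_l|d_l|\big)$, which also holds when $R=0$. Taking expectations and using (11) and (12) proves (6). The power is at most $\mathbb ER/k$, so the last claim follows from Theorem 3(a). ∎

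### A.6. Proof of Proposition 1

If $X$ does not have rank $p$, select nothing. Otherwise let $\hat\beta$ be the least squares estimator and put $\sigma^2=n/\lambda_{\min}(X^TX)$.

As in the whitening construction of [12], add to $\sqrt n\hat\beta$ centered Gaussian noise with covariance $\sigma^2I-n(X^TX)^{-1}$. Given $(X,\beta)$, the result is $N(\sqrt n\beta,\sigma^2I)$. Its two-sided p-values are conditionally independent and uniform under the null. The Benjamini–Hochberg procedure at level $q$ therefore has FDR at most $q$ [5].

The Bai–Yin theorem [1] states that, for an $n\times p$ matrix $Z$ of i.i.d. standardized entries with finite fourth moment and $n/p\to\theta>1$,

$$
\lambda_{\min}(Z^TZ/n)\to(1-\theta^{-1/2})^2 .
$$

Since $X=ZA^T$ with $A$ orthogonal, $1/\sigma\to1-\theta^{-1/2}$ in probability.

Put $\alpha=q\rho/3$. Each non-null p-value is at most $\alpha$ with conditional probability at least $h_b-o_P(1)$, where

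$$
h_b=\Phi\big(b(1-\theta^{-1/2})-\Phi^{-1}(1-\alpha/2)\big).
$$

If $h_b>1/2$, then with probability tending to one at least $k/2$ p-values are at most $\alpha$. Eventually $\alpha\le qk/(2p)$, so the procedure selects all of them. Its limiting lower power is thus at least $h_b$, and $h_b\to1$ as $b\to\infty$. ∎

### A.7. Proof of Lemma 1

(a) We use concentration of Haar measure [15, Chapter 5]. On either connected component of the orthogonal group, with $p\ge3$, a function that is $\ell$-Lipschitz in the Frobenius norm exceeds its mean by $t$ with probability at most $\exp(-cpt^2/\ell^2)$. For a nonnegative function $f$, the mean on each component is at most $2\mathbb Ef$. Hence

$$
\mathbb P\{f(O)>2\mathbb Ef+t\}\le\exp(-cpt^2/\ell^2). \tag{13}
$$

*Condition (D1).* We have $B=O^TQ^{-1}$. Each $|B_{aj}|$ is $C_0$-Lipschitz in $O$ and has mean at most $C_0/\sqrt p$. Now apply (13), a union bound and the Borel–Cantelli lemma.

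*Condition (D2).* Write $K_d-(\operatorname{tr}K_d/p)I=O^TN_dO$. The symmetric matrix $N_d$ does not depend on $O$, has trace zero, and satisfies

$$
\|N_d\|\le C_0^2,\qquad\|N_d-N_{d'}\|\le2C_0^2\|d-d'\|_\infty .
$$

A diagonal entry of $O^TN_dO$ has second moment $2\|N_d\|_F^2/\{p(p+2)\}$. By exchangeability of the columns of $O$, an off-diagonal entry has second moment at most $\|N_d\|_F^2/\{p(p-1)\}$. Therefore

$$
f_d(O)=\frac1p\sum_{a\le p-h}|(O^TN_dO)_{a,a+h}|
$$

has mean at most $C/\sqrt p$. It is also $(2C_0^2/\sqrt p)$-Lipschitz, so the right side of (13) is at most $\exp(-cp^2t^2)$.

For fixed $t>0$, the cube $[0,1]^p$ has a $t$-net in the maximum norm with at most $(2+1/t)^p$ points. A union bound and the Borel–Cantelli lemma give $\limsup_p\eta_{p,h}\le Ct$ almost surely. Let $t\downarrow0$ along a sequence.

*Condition (D3).* Put $u_L(O)=p^{-1}\sum_j\mathbb E_z(|x_j|-L)_+^2$. Since $\mathbb E\|z\|^2=p$, the function $\sqrt{u_L}$ is $C_0$-Lipschitz.

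Under the joint law of $(O,z)$, each $|x_j|$ is stochastically at most $C_0S|\Theta|$. Here $S^2=\|z\|^2/p$, and $\Theta$ is an independent coordinate of a uniform point on the sphere of radius $\sqrt p$. Since $\mathbb E\Theta^2=1$ and $\mathbb E\Theta^4\le3$,

$$
\mathbb E_Ou_L\le C_0^2\Big\{\mathbb E\big[S^2\,\mathbb 1(S^2>L/C_0)\big]+3C_0/L\Big\}.
$$

The variables $S^2$ are averages of identically distributed integrable variables, so they are uniformly integrable. The bound therefore tends to zero as $L\to\infty$, uniformly in $p$. Applying (13) to $\sqrt{u_L}$ and the Borel–Cantelli lemma, for each integer $L$, proves (D3).

(b) Every entry of $B$ has modulus $p^{-1/2}$. Hence (D1) holds and $\eta_{p,0}=0$.

For (D3), use centered truncation to write $z_a=z_a'+z_a''$, with $|z'_a|\le M$ and $\operatorname{Var}(z_a'')\le\varepsilon$. By independence, $\mathbb E(Az')_j^4\le3M^4$ and $\mathbb E(Az'')_j^2\le\varepsilon$. Thus

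$$
\mathbb E(|x_j|-L)_+^2\le6M^4/L^2+2\varepsilon .
$$

Let $L\to\infty$ and then $\varepsilon\downarrow0$. ∎

## References

[1] Z. D. Bai and Y. Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. *Ann. Probab.* 21, 1993.

[2] R. F. Barber and E. J. Candès. Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43, 2015.

[3] R. F. Barber, E. J. Candès and R. J. Samworth. Robust inference with knockoffs. *Ann. Statist.* 48, 2020.

[4] S. Bates, E. Candès, L. Janson and W. Wang. Metropolized knockoff sampling. *J. Amer. Statist. Assoc.* 116, 2021.

[5] Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. B* 57, 1995.

[6] P. Berti, E. Dreassi, F. Leisen, L. Pratelli and P. Rigo. New perspectives on knockoffs construction. arXiv:2104.07752.

[7] E. Candès, Y. Fan, L. Janson and J. Lv. Panning for gold: model-X knockoffs for high-dimensional controlled variable selection. *J. R. Stat. Soc. B* 80, 2018.

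[8] P. Diaconis and D. Freedman. Asymptotics of graphical projection pursuit. *Ann. Statist.* 12, 1984.

[9] Y. Fan, L. Gao, J. Lv and X. Xu. Asymptotic FDR control with model-X knockoffs: is moments matching sufficient? arXiv:2502.05969.

[10] P. Forré. Foundations of independent component analysis. arXiv:2608.13229.

[11] J. R. Gimenez, A. Ghorbani and J. Zou. Knockoffs for the mass: new feature importance statistics with false discovery guarantees. *AISTATS*, 2019.

[12] X. Li and W. Fithian. Whiteout: when do fixed-X knockoffs fail? arXiv:2107.06388.

[13] Yu. V. Linnik and I. V. Ostrovskii. *Decomposition of Random Variables and Vectors*. American Mathematical Society, 1977.

[14] J. Liu and P. Rigollet. Power analysis of knockoff filters for correlated designs. arXiv:1910.12428.

[15] E. S. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press, 2019.

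[16] Y. Romano, M. Sesia and E. Candès. Deep knockoffs. *J. Amer. Statist. Assoc.* 115, 2020.

[17] M. Sesia, C. Sabatti and E. J. Candès. Gene hunting with hidden Markov model knockoffs. *Biometrika* 106, 2019.

[18] A. Spector and W. Fithian. Asymptotically optimal knockoff statistics via the masked likelihood ratio. Preprint, 2022.

[19] A. Spector and L. Janson. Powerful knockoffs via minimizing reconstructability. *Ann. Statist.* 50, 2022.
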